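\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{ytableau}
\usepackage{hyperref}

\newcommand{\sg}{\sigma}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\coarm}{coarm}
\DeclareMathOperator{\coleg}{coleg}
\DeclareMathOperator{\down}{down}
\DeclareMathOperator{\hook}{hook}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
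\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title{Macdonald polynomials and elementary symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We expand the integral form Macdonald polynomial $J_\mu(x;q,t)$ into elementary symmetric functions, as a sum over fillings of $\mu$ with factored polynomial weights. Unlike Haglund and Wilson's expansion into chromatic quasisymmetric functions, this formula leads to a sum without cancellation at $t=q^{-k}$. It proves, for all partitions, the $e$-positivity conjecture of Haglund, Kim, Oh, and Yoo, and hence Wilson's Schur positivity conjecture. More generally, we determine exactly when the normalization of $J_\mu(x;q^a,q^{-b})$ is $e$-positive or Schur positive. We obtain corresponding results for Jack polynomials.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

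The \emph{integral form Macdonald polynomials} $J_\mu(x;q,t)$, indexed by partitions $\mu$, are symmetric functions with coefficients in $\Z[q,t]$ \cite{Mac95}. Their monomial expansion is given by a formula of Haglund, Haiman, and Loehr \cite{HHL05}. Their expansion into elementary symmetric functions was found by Lassalle and Schlosser \cite{LS06}, who inverted the Pieri rule; its terms are rational functions built from determinants.

In \cite{HW20}, Haglund and Wilson write $J_\mu(x;q,t)$ as a combination of the \emph{chromatic quasisymmetric functions} of Shareshian and Wachs \cite{SW16}. The chromatic functions that occur are $e$-positive at $t=1$ by a theorem of Hikita \cite{Hik24}, and a recent preprint \cite{OAI26} shows that their $e$-coefficients lie in $\N[t]$. However, the Haglund--Wilson formula has signs, so these results do not pass to $J_\mu$. Haglund and Wilson ask whether the cancellation in the resulting expansions can be removed.

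There is a conjectural positivity that such a formula should explain. For $\mu\vdash n$ and a positive integer $k$, Haglund, Kim, Oh, and Yoo \cite[Conjecture 1.1]{HKOY26} conjecture that
\begin{align}
\label{eq:conj}
q^{k\sum_i i\mu_i}\,\frac{J_\mu(x;q,q^{-k})}{(q-1)^n}
\end{align}
has $e$-coefficients in $\N[q]$. This strengthens a conjecture of Wilson, recorded in \cite{HKOY26}, that \eqref{eq:conj} is Schur positive. They find $e$-expansions of $J_\mu$, and prove their conjecture, when $\mu$ is a hook or has two columns.

Our main result is an $e$-expansion for every $\mu$. We place a row containing $1,2,\ldots,\mu_1$ under the diagram of $\mu$ and fill $\mu$ with the same numbers. Theorem \ref{thm:main} states that
\begin{align}
J_\mu(x;q,t) &= \sum_{\sg:\mu\to\{1,\ldots,\mu_1\}} q^{n(\mu')-\inv(\sg)}\,t^{\maj(\sg)}\,e_\sg \\
&\quad\times \prod_{\sg(u)=\sg(\down(u))}\left(1-q^{\arm(u)-\rep_\sg(u)}t^{\leg(u)+1}\right) \nonumber\\
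&\quad\times \prod_{\sg(u)\neq\sg(\down(u))}\left(1-q^{-\rep_\sg(u)}\right). \nonumber
\end{align}
Here $e_\sg$ is the elementary symmetric function indexed by the content of $\sg$, and $\rep_\sg(u)$ counts the cells attacked by $u$ that repeat its entry. The remaining notation is explained in Sections \ref{sec:background} and \ref{sec:integral-form}. Every summand is a polynomial in $q$ and $t$.

We use this formula in Section \ref{sec:integral-form} to write \eqref{eq:conj} as a sum in which every coefficient is a power of $q$ times a product of $q$-integers. This proves both conjectures (Theorem \ref{thm:positive}). We then treat all specializations $(q^a,q^{-b})$ with $a,b\geq1$. For these, $e$-positivity, Schur positivity, and monomial positivity turn out to be equivalent, and we give a criterion for them in terms of arms and legs. They hold for every $\mu$ exactly when $a$ divides $b$ (Theorem \ref{thm:range}).

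The proof of the formula takes place in an algebra of $q$-commuting variables that contains a commuting family of noncommutative symmetric functions. This device goes back to Fomin and Greene \cite{FG98}. It was applied to chromatic quasisymmetric functions in \cite{Hwa24,BEPS25}, and it is combined with conjugation in a quantum torus in \cite{OAI26}. The extra row is the basement of \cite{HHL08}. Our contribution is the observation that conjugating the basement performs the plethystic substitution that defines $J_\mu$. We use none of the $e$-positivity theorems for chromatic functions.

Section \ref{sec:jack} specializes our results to Jack polynomials. Section \ref{sec:open} discusses what we have not proved, in particular Haglund's companion conjecture at $t=q^k$.

\section{Background}
\label{sec:background}

\subsection{Integral form Macdonald polynomials}

Throughout, $\mu$ is a partition of $n\geq1$, drawn in French notation, and $\mu'$ is its conjugate. We write $\leq$ for dominance order and put $n(\mu)=\sum_i(i-1)\mu_i$. For any integer $d$ we put $[d]_q=(q^d-1)/(q-1)$.

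\begin{defn}
Let $u$ be a cell of $\mu$.
\begin{itemize}
\item $\arm(u)$, $\coarm(u)$, $\leg(u)$, and $\coleg(u)$ count the cells of $\mu$ that lie directly to the right of, to the left of, above, and below $u$, respectively.
\item $\down(u)$ is the cell one step below $u$, when there is one.
\item $u$ \emph{attacks} the cells strictly to its right in its own row and the cells strictly to its left in the next row down.
\end{itemize}
The \emph{reading order} goes through the rows from top to bottom, and through each row from left to right.
\end{defn}

For a filling $\sg$ of $\mu$ with positive integers, let $\Des(\sg)$ be the set of cells $u$ with $\sg(u)>\sg(\down(u))$. Let $\Inv(\sg)$ be the set of pairs $(u,v)$ such that $u$ attacks $v$ and $\sg(u)>\sg(v)$. Put
\begin{align}
\label{eq:stats}
\maj(\sg)=\sum_{u\in\Des(\sg)}(\leg(u)+1),\qquad
\inv(\sg)=\#\Inv(\sg)-\sum_{u\in\Des(\sg)}\arm(u).
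\end{align}

\begin{thm}[\cite{HHL05}]
\label{thm:hhl}
The modified Macdonald polynomial is
\begin{align}
\tH_\mu(x;q,t)=\sum_{\sg:\mu\to\Z_{>0}}q^{\inv(\sg)}t^{\maj(\sg)}\prod_{u\in\mu}x_{\sg(u)}.
\end{align}
\end{thm}

Write $f[X(1-t)]$ for the image of a symmetric function $f$ under $p_r\mapsto(1-t^r)p_r$, and let $\omega$ be the involution that exchanges $h_r$ and $e_r$. The definition of $\tH_\mu$ and a standard symmetry of $J_\mu$ \cite[VI.8]{Mac95} read
\begin{align}
J_\mu(x;q,t)&=t^{n(\mu)}\tH_\mu[X(1-t);q,t^{-1}], \label{eq:JH}\\
J_\mu(x;q^{-1},t^{-1})&=(-1)^nq^{-n(\mu')}t^{-n(\mu)-n}J_\mu(x;q,t). \label{eq:sym}
\end{align}
Together they give
\begin{align}
\label{eq:JH2}
\omega J_\mu(x;q,t)=q^{n(\mu')}\tH_\mu[X(1-t);q^{-1},t].
\end{align}

We need two more facts from \cite[VI.3, VI.4, VI.8]{Mac95}. First, $J_\mu$ is a combination of the $m_\lambda$ with $\lambda\leq\mu$, and the coefficient of $m_\mu$ is $\prod_{u\in\mu}(1-q^{\arm(u)}t^{\leg(u)+1})$. Second, $J_\mu(x_1,\ldots,x_n;q,t)$ is an eigenfunction of Macdonald's operator $D_n^1$ with eigenvalue $\sum_{i=1}^nq^{\mu_i}t^{n-i}$, where
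\begin{align}
\label{eq:operator}
D_n^1m_\lambda\in\Big(\sum_{i=1}^nq^{\lambda_i}t^{n-i}\Big)m_\lambda+\sum_{\kappa<\lambda}\Z[q,t]\,m_\kappa .
\end{align}

Finally, let $B_\mu(q,t)=\sum_{u\in\mu}q^{\coarm(u)}t^{\coleg(u)}$. The following consequence of Garsia and Tesler's plethystic formula is recorded in \cite[Section 4]{LOR22}, where the observation is credited to Haiman.

\begin{thm}[\cite{GT96}]
\label{thm:gt}
Let $a$ and $b$ be positive integers. If $B_\mu(q^a,q^b)=B_\nu(q^a,q^b)$, then $\tH_\mu(x;q^a,q^b)=\tH_\nu(x;q^a,q^b)$.
\end{thm}

\subsection{Jack polynomials}

The integral form \emph{Jack polynomial} is
\begin{align}
\label{eq:jackdef}
J_\mu^{(\alpha)}(x)=\lim_{t\to1}\frac{J_\mu(x;t^\alpha,t)}{(1-t)^n}.
\end{align}
Write $J^{(\alpha)}_\mu=\sum_\lambda c_\lambda m_\lambda$ and $E_\lambda=\alpha\,n(\lambda')-n(\lambda)$. The Laplace--Beltrami equation \cite[VI.4, Example 3]{Mac95} says that
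\begin{align}
\label{eq:LB}
(E_\mu-E_\lambda)\,c_\lambda=\sum_{i<j}\sum_{r=1}^{\lambda_j}(\lambda_i-\lambda_j+2r)\,c_{\lambda(i,j,r)},
\end{align}
where $\lambda(i,j,r)$ is obtained by adding $r$ to $\lambda_i$, subtracting $r$ from $\lambda_j$, and sorting.

\subsection{Graphs}

For a graph $G$ on $\{1,\ldots,n\}$, the \emph{chromatic quasisymmetric function} $X_G(x;t)$ is the sum of $t^{\asc(\kappa)}\prod_vx_{\kappa(v)}$ over proper colorings $\kappa$. Here $\asc(\kappa)$ counts the edges $\{u,v\}$ with $u<v$ and $\kappa(u)<\kappa(v)$.

Number the cells of $\mu$ in reading order. Let $G_\mu$ be the graph of attacking pairs, and form $G_\mu^+$ by adding the edges $\{u,\down(u)\}$. For comparison with our formula, we recall the main theorem of Haglund and Wilson.

\begin{thm}[\cite{HW20}]
\label{thm:hw}
With $u<v$ in each edge,
\begin{align}
J_{\mu'}(x;q,t)&=t^{\binom{\mu_1}{2}-n(\mu')}(1-t)^{\mu_1}\sum_{G_\mu\subseteq H\subseteq G_\mu^+}X_H(x;t)\\
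&\quad\times\prod_{\{u,v\}\in H\setminus G_\mu}\left(q^{\leg(u)+1}t^{\arm(u)}-1\right)\nonumber\\
&\quad\times\prod_{\{u,v\}\in G_\mu^+\setminus H}\left(1-q^{\leg(u)+1}t^{\arm(u)+1}\right).\nonumber
\end{align}
\end{thm}

A disjoint union of cliques of sizes $\lambda_1,\lambda_2,\ldots$ has chromatic quasisymmetric function $e_\lambda\prod_i[\lambda_i]_t!$. An $e$-expansion of $J_\mu$ is therefore a chromatic expansion in which only these graphs are allowed.

\section{Expansions of integral form Macdonald polynomials}
\label{sec:integral-form}

We first prove the $e$-expansion for general $q$ and $t$. We then specialize it to prove positivity, and finally show that our range of positivity cannot be enlarged.

\subsection{Elementary symmetric functions}

\begin{defn}
Let $\hmu$ be the diagram formed by adding a row of $\mu_1$ cells, the \emph{basement}, below $\mu$. A \emph{basement filling} is a map $\sg:\mu\to\{1,\ldots,\mu_1\}$, extended to $\hmu$ by writing $1,\ldots,\mu_1$ in the basement from left to right.

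For $u\in\mu$, the cell $\down(u)$ and the cells attacked by $u$ are now taken in $\hmu$. With this convention, $\inv(\sg)$ and $\maj(\sg)$ are defined by \eqref{eq:stats}. We also put
\begin{itemize}
\item $\rep_\sg(u)=\#\{v\in\hmu: u\text{ attacks }v,\ \sg(v)=\sg(u)\}$, and
\item $e_\sg=e_{\gamma_1}\cdots e_{\gamma_{\mu_1}}$, where $\gamma_i$ counts the cells of $\mu$, not of the basement, with entry $i$.
\end{itemize}
The \emph{weight} of $\sg$ is
\begin{align}
\wt(\sg)&=q^{n(\mu')-\inv(\sg)}t^{\maj(\sg)}
\prod_{\substack{u\in\mu\\ \sg(u)=\sg(\down(u))}}\left(1-q^{\arm(u)-\rep_\sg(u)}t^{\leg(u)+1}\right)\\
&\quad\times\prod_{\substack{u\in\mu\\ \sg(u)\neq\sg(\down(u))}}\left(1-q^{-\rep_\sg(u)}\right).\nonumber
\end{align}
\end{defn}

\begin{thm}
\label{thm:main}
For every partition $\mu$,
\begin{align}
J_\mu(x;q,t)=\sum_{\sg}\wt(\sg)\,e_\sg,
\end{align}
where the sum is over the basement fillings of $\mu$.
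\end{thm}

The weight vanishes unless every cell $u\in\mu$ copies its entry from $\down(u)$ or from a cell that it attacks. For example, when $\mu=(2,2)$ there are five fillings of nonzero weight.
\begin{align*}
\begin{ytableau}
1&2\\ 1&2\\ *(lightgray)1&*(lightgray)2
\end{ytableau}
\hspace{15pt}
\begin{ytableau}
1&1\\ 1&2\\ *(lightgray)1&*(lightgray)2
\end{ytableau}
\hspace{15pt}
\begin{ytableau}
2&2\\ 1&2\\ *(lightgray)1&*(lightgray)2
\end{ytableau}
\hspace{15pt}
\begin{ytableau}
1&1\\ 1&1\\ *(lightgray)1&*(lightgray)2
\end{ytableau}
\hspace{15pt}
\begin{ytableau}
2&2\\ 2&2\\ *(lightgray)1&*(lightgray)2
\end{ytableau}
\end{align*}
After division by $(1-t)(1-t^2)$, their weights are
\begin{gather*}
(1-qt)(1-qt^2),\qquad (q-1)(1-qt^2),\qquad t(q-1)(1-qt^2),\\
(q-1)(q-t),\qquad t^2(q-1)(q-t).
\end{gather*}
Hence
\begin{align}
\frac{J_{(2,2)}(x;q,t)}{(1-t)(1-t^2)}&=(1-qt)(1-qt^2)\,e_{2,2}+(1+t)(q-1)(1-qt^2)\,e_{3,1}\\
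&\quad+(1+t^2)(q-1)(q-t)\,e_4.\nonumber
\end{align}

To prove the theorem, number the cells of $\hmu$ in reading order, so that $\mu=\{1,\ldots,n\}$ and the basement is $B=\{n+1,\ldots,n+\mu_1\}$. For $u<v$ define
\begin{align}
w(u,v)=\begin{cases}
q^{-1}&\text{if $u\in\mu$ attacks $v$},\\
q^{\arm(u)}t^{\leg(u)+1}&\text{if $u\in\mu$ and $v=\down(u)$},\\
1&\text{otherwise}.
\end{cases}
\end{align}
For subsets $S,T\subseteq\hmu$, let $w(S,T)$ be the product of the $w(u,v)$ over all $u\in S$ and $v\in T$ with $u<v$. We omit braces around singletons. For ordinary fillings and for basement fillings alike, \eqref{eq:stats} gives
\begin{align}
\label{eq:monomial}
q^{-\inv(\sg)}t^{\maj(\sg)}=\prod_{u<v,\ \sg(u)>\sg(v)}w(u,v).
\end{align}
For a basement filling we therefore have
\begin{align}
\label{eq:wt}
\wt(\sg)=q^{n(\mu')}\prod_{u<v,\ \sg(u)>\sg(v)}w(u,v)\ \prod_{u\in\mu}\Big(1-\prod_{v>u,\ \sg(v)=\sg(u)}w(u,v)\Big).
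\end{align}
The proof uses only two properties of $w$.

\begin{lem}
\label{lem:w}
\leavevmode
\begin{enumerate}
\item If $u<v<d$, $v\in\mu$, and $w(u,d)\neq1$, then $w(u,v)=w(v,d)$.
\item For $u\in\mu$ we have $w(u,\hmu)=q^{-\coarm(u)}t^{\leg(u)+1}=t\,w(\hmu,u)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the cell $d$ is either to the right of $u$ in the same row, or weakly to the left of $u$ in the next row down. Any cell $v$ between them in reading order is attacked by $u$ and attacks $d$, so both weights are $q^{-1}$.

In (2), the cell $u$ attacks $\arm(u)+\coarm(u)$ cells. Multiplying by $w(u,\down(u))$ gives the first equality. For the second, $u$ is attacked by $\coarm(u)$ cells of its own row. If there is a cell $u^+$ immediately above $u$, then $u$ is also attacked by $\arm(u^+)$ cells of the row above, and $w(u^+,u)=q^{\arm(u^+)}t^{\leg(u)}$. If there is no such cell, then $\leg(u)=0$ and no cell of the row above attacks $u$. In both cases $w(\hmu,u)=q^{-\coarm(u)}t^{\leg(u)}$.
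\end{proof}

Let $\mathcal{A}$ be the free module over $\mathbb{Q}(q,t)[x_1,\ldots,x_n,z,z']$ with basis $\{y_S:S\subseteq\hmu\}$ and product
\begin{align}
y_S\,y_T=\begin{cases}w(T,S)\,y_{S\cup T}&\text{if }S\cap T=\emptyset,\\ 0&\text{otherwise}.\end{cases}
\end{align}
This product is associative, with unit $y_\emptyset$. Elements without a constant term are nilpotent, so the inverses, logarithms, and exponentials below are finite sums. Note that $y_uYy_u=0$ for all $Y\in\mathcal{A}$. For $0\leq r\leq n$ put
\begin{align}
F_r(z)&=(1+zy_1)(1+zy_2)\cdots(1+zy_r)=\sum_{S\subseteq\{1,\ldots,r\}}z^{|S|}y_S,\\
L_r(Y)&=[\,y_1+\cdots+y_r,\,Y\,],
\end{align}
where the bracket is the commutator.

\begin{lem}
\label{lem:conj}
Let $0\leq r\leq n$, and let $d>r$ be a cell of $\hmu$. Then
\begin{align}
F_r(z)\,y_d\,F_r(z)^{-1}&=\sum_{S\subseteq\{1,\ldots,r\}}z^{|S|}\prod_{u\in S}\big(1-w(u,S\cup d)\big)\,y_{S\cup d},\label{eq:long}\\
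F_r(z)^{-1}\,y_d\,F_r(z)&=y_d-zL_r(y_d),\label{eq:short}\\
F_r(z)F_r(z')&=F_r(z')F_r(z).\label{eq:commute}
\end{align}
\end{lem}

\begin{proof}
If $u$ is smaller than every element of $T$, then
\[
(1+zy_u)\,y_T\,(1+zy_u)^{-1}=y_T+z\big(1-w(u,T)\big)y_{T\cup u}.
\]
Applying this for $u=r,r-1,\ldots,1$ in turn gives \eqref{eq:long}.

We prove \eqref{eq:short} by induction on $r$; the case $r=0$ is trivial. Let
\[
Y=F_{r-1}(z)^{-1}y_dF_{r-1}(z)=y_d+z\sum_{u<r}\big(w(u,d)-1\big)y_{\{u,d\}}.
\]
The left side of \eqref{eq:short} is $(1-zy_r)Y(1+zy_r)=Y+z[Y,y_r]$. For $u<r$,
\[
\big(w(u,d)-1\big)\,[y_{\{u,d\}},y_r]=\big(w(u,d)-1\big)\big(w(r,d)-w(u,r)\big)y_{\{u,r,d\}}=0
\]
by Lemma \ref{lem:w}(1). Thus $[Y,y_r]=[y_d,y_r]$, which completes the induction.

We also prove \eqref{eq:commute} by induction on $r$. Apply \eqref{eq:short} to $F_{r-1}(z')$ and $y_r$ to get
\begin{align*}
F_r(z)F_r(z')&=F_{r-1}(z)F_{r-1}(z')\big(1+zy_r-zz'L_{r-1}(y_r)\big)(1+z'y_r)\\
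&=F_{r-1}(z)F_{r-1}(z')\big(1+(z+z')y_r-zz'L_{r-1}(y_r)\big).
\end{align*}
This is symmetric in $z$ and $z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $F=F_n$, $L=L_n$, and $C(x)=F(x_1)\cdots F(x_n)$. Symmetric functions of degree $n$ are determined by their values in $n$ variables. We compute in two ways the coefficient $\Phi$ of $y_{\hmu}$ in
\[
C(x)\,y_B\,C(x)^{-1}.
\]

First we conjugate one basement cell $d$ at a time. By \eqref{eq:commute}, the element $y_1+\cdots+y_n$ commutes with $F(z)$. So $L$ commutes with conjugation by $F(z)$. By \eqref{eq:short}, the map $Y\mapsto F(z)^{-1}YF(z)$ then acts as $1-zL$ on the span of $y_d,Ly_d,L^2y_d,\ldots$. Its inverse acts there as $\sum_jz^jL^j$. Comparing with \eqref{eq:long}, we find
\begin{align}
\label{eq:Lj}
L^jy_d=\sum_{S\subseteq\mu,\ |S|=j}\ \prod_{u\in S}\big(1-w(u,S\cup d)\big)\,y_{S\cup d}.
\end{align}
Conjugating by each $F(x_i)$ in turn gives
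\begin{align}
\label{eq:hj}
C(x)\,y_d\,C(x)^{-1}=\prod_{i=1}^n(1-x_iL)^{-1}y_d=\sum_{j\geq0}h_j(x)\,L^jy_d .
\end{align}

Since $y_B=y_{n+1}y_{n+2}\cdots y_{n+\mu_1}$, its conjugate is the ordered product of the expressions \eqref{eq:hj}. A term of this product that contributes to $y_{\hmu}$ chooses disjoint sets $S_1,\ldots,S_{\mu_1}$ with union $\mu$. This is the same as a basement filling $\sg$, with entry $i$ on $S_i$. Moreover,
\[
y_{S_1\cup(n+1)}\cdots y_{S_{\mu_1}\cup(n+\mu_1)}=\prod_{u<v,\ \sg(u)>\sg(v)}w(u,v)\ y_{\hmu}.
\]
By \eqref{eq:wt} and \eqref{eq:Lj},
\begin{align}
\label{eq:first}
q^{n(\mu')}\Phi=\sum_\sg\wt(\sg)\,\omega e_\sg .
\end{align}

For the second computation, write $C(x)=\sum_{S\subseteq\mu}c_Sy_S$ and $C(x)^{-1}=\sum_{T\subseteq\mu}\bar c_Ty_T$. The coefficient $\bar c_T$ is homogeneous of degree $|T|$ in $x$. If $\mu$ is the disjoint union of $S$ and $T$, then $y_Sy_By_T=w(T,S)w(T,B)\,y_{\hmu}$. Multiplying the identities of Lemma \ref{lem:w}(2) over $u\in T$ gives
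\[
w(T,T)\,w(T,S)\,w(T,B)=t^{|T|}\,w(T,T)\,w(S,T).
\]
Hence
\[
\Phi=\sum_{S\sqcup T=\mu}c_S\,\bar c_T\,t^{|T|}\,w(S,T).
\]
Since $y_Ty_S=w(S,T)y_\mu$, this is the coefficient of $y_\mu$ in $C(tx)^{-1}C(x)$.

Write $\log F(z)=\sum_{r\geq1}P_rz^r/r$. The $P_r$ commute by \eqref{eq:commute}, so
\[
C(x)=\exp\sum_{r\geq1}\frac{p_r(x)P_r}{r},\qquad
C(tx)^{-1}C(x)=\exp\sum_{r\geq1}\frac{(1-t^r)p_r(x)P_r}{r}.
\]
By \eqref{eq:monomial} and Theorem \ref{thm:hhl}, the coefficient of $y_\mu$ in $C(x)$ is $\tH_\mu(x;q^{-1},t)$. It follows that $\Phi=\tH_\mu[X(1-t);q^{-1},t]$. By \eqref{eq:JH2}, the left side of \eqref{eq:first} is $\omega J_\mu(x;q,t)$. Applying $\omega$ finishes the proof.
\end{proof}

The coefficients in Theorem \ref{thm:hw} can involve negative powers of $t$. Our weights appear to involve negative powers of $q$, but these cancel within each weight.

\begin{prop}
\label{prop:poly}
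For every basement filling $\sg$, we have $\wt(\sg)\in\Z[q,t]$.
\end{prop}

\begin{proof}
Expand the last product in \eqref{eq:wt}, and let $Z$ be the set of cells at which the second term is chosen. For $u<v$, write $u\succ v$ if $\sg(u)>\sg(v)$, or if $\sg(u)=\sg(v)$ and $u\in Z$. The resulting monomial is $\pm q^{n(\mu')}\prod_{u\succ v}w(u,v)$. Its exponent of $t$ is nonnegative.

Consider the $n(\mu')$ triples $(u,v,d)$ in which $u,v\in\mu$ share a row, $v$ is to the right of $u$, and $d=\down(u)$. Each attacking pair occurs as $(u,v)$ or $(v,d)$ in exactly one triple, and $u$ is the first cell of $\arm(u)$ triples. So the exponent of $q$ is the sum over all triples of
\[
1-\chi(u\succ v)-\chi(v\succ d)+\chi(u\succ d),
\]
where $\chi$ is $1$ for a true statement and $0$ for a false one. If $u\succ v$ and $v\succ d$, then either $\sg(u)>\sg(d)$, or the three entries are equal and $u\in Z$. In both cases $u\succ d$. Every summand is therefore nonnegative.
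\end{proof}

\subsection{Elementary and Schur positivity}

Fix positive integers $a$ and $b$, and put
\begin{align}
\cJ_\mu^{a,b}(x;q)=q^{b(n(\mu)+n)}\,\frac{J_\mu(x;q^a,q^{-b})}{(q-1)^n}.
\end{align}
Thus \eqref{eq:conj} is $\cJ_\mu^{1,k}$. By \eqref{eq:JH}, $(q-1)^n\cJ_\mu^{a,b}$ is the image of $\tH_\mu(x;q^a,q^b)$ under $p_r\mapsto(q^{br}-1)p_r$. In particular $\cJ_\mu^{a,b}\neq0$.

Write $\mu\sim\nu$ if $B_\mu(q^a,q^b)=B_\nu(q^a,q^b)$. Theorem \ref{thm:gt} shows that
\begin{align}
\label{eq:equiv}
\mu\sim\nu\quad\Longrightarrow\quad\cJ_\mu^{a,b}=\cJ_\nu^{a,b}.
\end{align}
Summing $B_\mu$ row by row gives
\begin{align}
\label{eq:rows}
q^b(1-q^a)B_\mu(q^a,q^b)=\sum_{i\geq1}\left(q^{bi}-q^{a\mu_i+bi}\right).
\end{align}
So $\mu\sim\nu$ exactly when the sequences $(a\mu_i+bi)_{i\geq1}$ and $(a\nu_i+bi)_{i\geq1}$ are rearrangements of each other.

\begin{defn}
For $u\in\mu$, let $\hook^{a,b}_\mu(u)=b(\leg(u)+1)-a\arm(u)$. We call $\mu$ \emph{$(a,b)$-restricted} if all these numbers are positive.

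Form a multigraph on $\hmu$ by joining each $u\in\mu$ to every cell it attacks with multiplicity $a$, and to $\down(u)$ with multiplicity $\hook^{a,b}_\mu(u)$. For a basement filling $\sg$, we count edges with multiplicity and define
\begin{itemize}
\item $\asc(\sg)$, the number of edges $\{u,v\}$ with $u<v$ and $\sg(u)<\sg(v)$, and
\item $\eq_\sg(u)$, the number of edges from $u$ to cells $v>u$ with $\sg(v)=\sg(u)$.
\end{itemize}
\end{defn}

If $\mu$ is not restricted then some multiplicities may be negative, but these counts still make sense.

\begin{cor}
\label{cor:graph}
For every partition $\mu$,
\begin{align}
\label{eq:graph}
\cJ_\mu^{a,b}(x;q)=\sum_\sg q^{\asc(\sg)}\prod_{u\in\mu}[\eq_\sg(u)]_q\ e_\sg ,
\end{align}
where the sum is over the basement fillings of $\mu$. If $\mu$ is $(a,b)$-restricted, then the coefficient of $e_\sg$ in each summand lies in $\N[q]$.
\end{cor}

\begin{proof}
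After specialization, $w(u,v)$ becomes $q^{-j}$, where $j$ is the multiplicity of $\{u,v\}$. By Lemma \ref{lem:w}(2), the total multiplicity is $M=a\,n(\mu')+b(n(\mu)+n)$. Let $\des(\sg)$ count the edges with $u<v$ and $\sg(u)>\sg(v)$. By \eqref{eq:wt}, the filling $\sg$ contributes
\[
q^{M-\des(\sg)}\prod_{u\in\mu}\frac{1-q^{-\eq_\sg(u)}}{q-1}
=q^{M-\des(\sg)-\sum_u\eq_\sg(u)}\prod_{u\in\mu}[\eq_\sg(u)]_q
\]
times $e_\sg$. The exponent on the right is $\asc(\sg)$. For restricted $\mu$, all multiplicities are positive.
\end{proof}

When $(a,b)=(1,k)$, every partition can be traded for a restricted one. The replacement is James's regularization \cite{Jam76}, up to conjugation.

\begin{thm}
\label{thm:positive}
Let $\mu\vdash n$ and $k\geq1$. Sort the sequence $(\mu_i+ki)_{i\geq1}$ into weakly increasing order, and write the result as $(\nu_i+ki)_{i\geq1}$. Then $\nu$ is a $(1,k)$-restricted partition of $n$, and
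\begin{align}
q^{k\sum_ii\mu_i}\,\frac{J_\mu(x;q,q^{-k})}{(q-1)^n}=\sum_\sg q^{\asc(\sg)}\prod_{u\in\nu}[\eq_\sg(u)]_q\ e_\sg ,
\end{align}
where the sum is over the basement fillings of $\nu$. In particular, the left side has $e$-coefficients in $\N[q]$.
\end{thm}

For example, take $\mu=(4)$ and $k=2$. The sequence $6,4,6,8,10,\ldots$ sorts to $4,6,6,8,10,\ldots$, so $\nu=(2,2)$. The hooks of $\nu$, in reading order, are $1,2,3,4$. The five fillings displayed after Theorem \ref{thm:main} give
\begin{align}
\cJ^{1,2}_{(4)}(x;q)=[2]_q[3]_q[4]_q\left(q^2e_{2,2}+(q+q^3)e_{3,1}+(1+q^4)e_4\right).
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Put $c_i=\mu_i+ki$. Then $c_{i+1}\leq c_i+k$ for all $i$, and $c_i=ki$ for large $i$. So sorting moves only finitely many terms. Let $(c_i^*)$ be the sorted sequence.

We claim that $c^*_{i+1}\leq c_i^*+k$. We may assume that $c^*_{i+1}>c^*_i$. Let $j$ be the last index with $c_j\leq c_i^*$. Then $c_{j+1}>c_i^*$, and so
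\[
c^*_{i+1}\leq c_{j+1}\leq c_j+k\leq c_i^*+k.
\]
It follows that $0\leq\nu_i-\nu_{i+1}\leq k$ for all $i$, and $\nu_i=0$ for large $i$. Thus $\nu$ is a partition, and $\nu\sim\mu$ by \eqref{eq:rows}. In particular $|\nu|=n$.

Let $u$ be a cell in row $i$ of $\nu$, and put $j=i+\leg(u)+1$. Row $j$ ends before the column of $u$, so
\[
\arm(u)<\nu_i-\nu_j\leq k(\leg(u)+1).
\]
Hence $\nu$ is $(1,k)$-restricted. The formula now follows from \eqref{eq:equiv} and Corollary \ref{cor:graph}.
\end{proof}

Since $e_\gamma=\sum_\lambda K_{\lambda'\gamma}s_\lambda$, where $K_{\lambda'\gamma}$ is a Kostka number, we also obtain a Schur expansion without cancellation.

\begin{cor}
\label{cor:schur}
With $\nu$ as in Theorem \ref{thm:positive}, the coefficient of $s_\lambda$ in $\cJ_\mu^{1,k}$ is
\begin{align}
\sum_{(\sg,T)}q^{\asc(\sg)}\prod_{u\in\nu}[\eq_\sg(u)]_q\ \in\ \N[q].
\end{align}
Here $\sg$ is a basement filling of $\nu$, and $T$ is a semistandard tableau of shape $\lambda'$ with the same multiset of entries as $\sg$ has on $\nu$.
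\end{cor}

These coefficients are palindromic, since \eqref{eq:sym} gives $\cJ_\mu^{a,b}(x;q)=q^{M-n}\cJ_\mu^{a,b}(x;q^{-1})$ with $M=a\,n(\mu')+b(n(\mu)+n)$.

\subsection{The range of positivity}

For general $a$ and $b$, the argument above accounts for every case in which positivity holds.

\begin{thm}
\label{thm:range}
Let $a$ and $b$ be positive integers. For a partition $\mu$, the following are equivalent.
\begin{enumerate}
\item The $e$-coefficients of $\cJ_\mu^{a,b}(x;q)$ lie in $\N[q]$.
\item The Schur coefficients of $\cJ_\mu^{a,b}(x;q)$ lie in $\N[q]$.
\item The monomial coefficients of $\cJ_\mu^{a,b}(x;1)$ are nonnegative.
\item $\mu\sim\nu$ for some $(a,b)$-restricted partition $\nu$.
\end{enumerate}
These conditions hold for all $\mu$ if and only if $a$ divides $b$.
\end{thm}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are standard, and $(4)\Rightarrow(1)$ follows from \eqref{eq:equiv} and Corollary \ref{cor:graph}.

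Assume (3). Choose $\nu$ maximal in dominance order among the partitions for which $m_\nu$ occurs in $\cJ_\mu^{a,b}(x;q)$. Specialize the eigenvalue equation for $D_n^1$ and compare coefficients of $m_\nu$, using \eqref{eq:operator}. This gives
\[
\sum_{i=1}^nq^{a\nu_i+bi}=\sum_{i=1}^nq^{a\mu_i+bi},
\]
so $\nu\sim\mu$ and $\cJ_\nu^{a,b}=\cJ_\mu^{a,b}$. The coefficient of $m_\nu$ in $\cJ_\nu^{a,b}$ is a power of $q$ times $\prod_u[\hook_\nu^{a,b}(u)]_q$. It is nonzero by the choice of $\nu$, so no hook of $\nu$ is zero. We will show that all the hooks are positive.

Put $\alpha=-a/b$. By \eqref{eq:jackdef}, we have $\cJ_\nu^{a,b}(x;1)=b^nJ_\nu^{(\alpha)}$. So the monomial coefficients $c_\lambda$ of $J_\nu^{(\alpha)}$ are nonnegative. The coefficient $c_\nu=b^{-n}\prod_u\hook^{a,b}_\nu(u)$ is nonzero, hence positive. We claim that
\begin{align}
\label{eq:claim}
c_\lambda>0\quad\text{and}\quad E_\nu>E_\lambda\qquad\text{for all }\lambda<\nu.
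\end{align}
We use downward induction in dominance order. Choose $\kappa$ that covers $\lambda$ and satisfies $\kappa\leq\nu$. It has the form $\lambda(i,j,1)$ by \cite[I.(1.16)]{Mac95}, and $c_\kappa>0$ by induction. So the right side of \eqref{eq:LB}, applied to $J_\nu^{(\alpha)}$, is positive. Since $c_\lambda\geq0$, both factors on the left are positive. This proves \eqref{eq:claim}.

Now let $u$ be a cell in row $i$ of $\nu$. If $\arm(u)=0$, then its hook is positive. Otherwise, put $j=i+\leg(u)+1$, and let $i'$ be the highest row of length $\nu_i$. Then $i\leq i'<j$, $\nu_{j-1}>\nu_j$, and $\nu_i-\nu_j\geq\arm(u)+1\geq2$. Moving the last cell of row $i'$ to the end of row $j$ therefore produces a partition $\lambda<\nu$. By \eqref{eq:claim},
\[
0<b(E_\nu-E_\lambda)=b(j-i')-a(\nu_i-\nu_j-1)\leq\hook^{a,b}_\nu(u).
\]
This proves (4).

If $b=ka$, then $\cJ_\mu^{a,b}(x;q)=[a]_q^n\,\cJ_\mu^{1,k}(x;q^a)$, so (1) holds for all $\mu$ by Theorem \ref{thm:positive}. If $a\nmid b$, take $\mu=(n)$ with $n=\lceil b/a\rceil+1$. The coefficient of $m_{(n)}$ in $\cJ_\mu^{a,b}(x;1)$ is $\prod_{i=0}^{n-1}(b-ai)$. Its last factor is negative and the others are positive, so (3) fails.
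\end{proof}

The order of the two parameters matters here. In the January 2017 arXiv version of \cite{HW20}, Schur positivity is suggested for $t^{k\,n(\mu')}J_\mu(x;t^{-k},t)/(1-t)^n$. Up to a power of $t$, this is $\cJ_\mu^{k,1}(x;t^{-1})$. By Theorem \ref{thm:range}, the suggestion is correct for $k=1$ and fails for every $k\geq2$. For $\mu=(2)$ the expression equals $[k+1]_t\,s_{1,1}-t[k-1]_t\,s_2$.

\section{Expansions of Jack polynomials}
\label{sec:jack}

Each weight in Theorem \ref{thm:main} has exactly $n$ binomial factors, so the limit \eqref{eq:jackdef} can be taken term by term.

\subsection{Elementary symmetric functions}

\begin{thm}
\label{thm:jack}
For every partition $\mu$,
\begin{align}
J_\mu^{(\alpha)}(x)&=\sum_\sg e_\sg\prod_{\substack{u\in\mu\\ \sg(u)=\sg(\down(u))}}\big(\alpha(\arm(u)-\rep_\sg(u))+\leg(u)+1\big)\\
&\quad\times\prod_{\substack{u\in\mu\\ \sg(u)\neq\sg(\down(u))}}\big(-\alpha\rep_\sg(u)\big),\nonumber
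\end{align}
where the sum is over the basement fillings of $\mu$.
\end{thm}

For $\mu=(2,2)$, the same five fillings give
\begin{align}
J^{(\alpha)}_{(2,2)}(x)=2(1+\alpha)(2+\alpha)\,e_{2,2}-4\alpha(2+\alpha)\,e_{3,1}-4\alpha(1-\alpha)\,e_4.
\end{align}

\subsection{Elementary positivity}

\begin{cor}
Let $\alpha$ be a real number.
\begin{enumerate}
\item If $\alpha\leq0$ and $\alpha\arm(u)+\leg(u)+1\geq0$ for all $u\in\mu$, then $J_\mu^{(\alpha)}$ is $e$-positive.
\item $J_\mu^{(\alpha)}$ is $e$-positive for all $\mu$ if and only if $\alpha=0$ or $\alpha=-1/k$ for a positive integer $k$.
\end{enumerate}
\end{cor}

\begin{proof}
Under the hypotheses of (1), every factor in Theorem \ref{thm:jack} is nonnegative. This includes the case $\alpha=0$. For $\alpha=-1/k$, set $q=1$ in Theorem \ref{thm:positive}.

If $\alpha>0$, then $J_{(2)}^{(\alpha)}=(1+\alpha)e_{1,1}-2\alpha e_2$ is not $e$-positive. If $\alpha<0$ and $1/\alpha\notin\Z$, let $n$ be minimal with $1+(n-1)\alpha<0$. The coefficient of $m_{(n)}$ in $J^{(\alpha)}_{(n)}$ is then $\prod_{i=0}^{n-1}(1+i\alpha)<0$.
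\end{proof}

\section{Open problems}
\label{sec:open}

\subsection{Haglund's conjecture}

Haglund conjectured that $J_\mu(x;q,q^k)/(1-q)^n$ has Schur coefficients in $\N[q]$ for all $k\geq1$; see \cite{HW20,AHW21}. Special cases are proved in \cite{Yoo12,Yoo15,Bha22}. We have not proved this conjecture. The function is not $e$-positive even for $\mu=(2)$, so the signs in Theorem \ref{thm:main} would have to cancel against Kostka numbers. We can show that, for each $\mu$, only finitely many values of $k$ are in doubt.

\begin{prop}
For each partition $\mu\vdash n$ and all sufficiently large $k$, the Schur coefficients of $J_\mu(x;q,q^k)/(1-q)^n$ lie in $\N[q]$.
\end{prop}

\begin{proof}
The case $n=1$ is clear, so let $n\geq2$ and $d=n(\mu)+n$. Fix $\lambda\leq\mu$; the other Schur coefficients vanish. Write the coefficient of $s_\lambda$ in $J_\mu$ as $\sum_jA_j(q)t^j$, and put
\[
f_k(q)=(1-q)^{-n}\sum_jA_j(q)q^{kj}.
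\]
This lies in $\Z[q]$ by Theorem \ref{thm:main} and Proposition \ref{prop:poly}. By \eqref{eq:sym}, it is palindromic with center $(kd+n(\mu')-n)/2$. So for large $k$ it suffices to examine the coefficients of $q^N$ with $N\leq3kd/4$.

For $N<k$, these agree with the coefficients of $A_0(q)/(1-q)^n$. They are nonnegative, because $A_0(q)$ is the $q,t$-Kostka polynomial $K_{\lambda\mu}(q,0)$, which lies in $\N[q]$ \cite{Hai01}.

At $q=1$, only the filling with constant columns survives in Theorem \ref{thm:main}. Hence
\[
\sum_jA_j(1)t^j=K_{\lambda'\mu'}\prod_{u\in\mu}\left(1-t^{\leg(u)+1}\right),\qquad K_{\lambda'\mu'}>0.
\]
Write $y_+=\max(y,0)$. Uniformly for $k\leq N\leq3kd/4$, the coefficient of $q^N$ in $f_k$ is
\[
\sum_jA_j(1)\frac{(N-kj)_+^{n-1}}{(n-1)!}+O(k^{n-2})=K_{\lambda'\mu'}\,k^{n-1}\beta(N/k)+O(k^{n-2}).
\]
Here $\beta$ is the convolution of the indicator functions of the $n$ intervals $[0,\leg(u)+1]$, as one sees by taking Laplace transforms. It is continuous and positive on $(0,d)$, so it has a positive minimum on $[1,3d/4]$. The coefficient is therefore positive for large $k$.
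\end{proof}

\subsection{Unimodality}

Shareshian and Wachs conjectured that the $e$-coefficients of their functions are unimodal as well as nonnegative \cite{SW16}. It is natural to ask the same of $\cJ_\mu^{1,k}$, and we do not know the answer. Each summand in Theorem \ref{thm:positive} is palindromic and unimodal, but different summands can have different centers. A formula whose summands all have the same center would settle the question.

\end{document}
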